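\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\cF{{\mathcal F}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\cE{{\mathcal E}}
\def\EE{{\mathbb E}}
\allowdisplaybreaks

\begin{document}
\title{Exponentially Convergent Convex Bounds on the Capacity of Energy Harvesting Channels with Noise or Larger Batteries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of the noiseless binary energy harvesting channel (BEHC) with a unit battery was shown by Shemuel, Sabag and Permuter to be the common limit of two sequences of convex programs, with a gap of $O(\log N/N)$. We extend this result to every finite battery, every i.i.d.\ arrival process and every discrete memoryless channel with feedback. Our programs reach precision $\varepsilon$ with size polynomial in $1/\varepsilon$ in three cases: a unit battery with an arbitrary noisy binary-input channel; the noiseless binary channel with an arbitrary battery and harvesting probability $\eta\ge 1/2$; and any model in which some output word certifies an empty battery. In all other cases the size is subexponential in $1/\varepsilon$. The main step is to show that optimal encoders keep driving the decoder's posterior back into a fixed finite-dimensional simplex. For the BEHC itself, the gap between the original bounds is shown to be $\gamma^{N+o(N)}$, where $\gamma=\max\{1-\eta,2^{-C}\}$ and $C$ is the capacity.
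\end{abstract}
\begin{IEEEkeywords}
channel capacity, convex optimization, energy harvesting, feedback, finite battery, $Q$-graphs.
\end{IEEEkeywords}

\section{Introduction}
An energy-harvesting (EH) transmitter pays for each symbol from a battery that is refilled at random. The transmitter knows the battery level and the receiver does not, so the channel has a hidden state that depends on all past inputs. With an unlimited battery, the constraint acts like an average cost constraint \cite{OU}. With a finite battery, the capacity is known in general only through multi-letter expressions \cite{MH,SNO}, and feedback can increase it \cite{SOP}.

Multi-letter expressions do yield computable bounds. Mao and Hassibi \cite{MH} derived bounds from blocks of length $n$, and \cite[Th.~3]{SSP24} gives block bounds for any finite-state channel with feedback and causal state information at the encoder. These optimization problems have size at least exponential in $n$, and the bounds of \cite{SSP24} differ by at least a constant times $1/n$. Certifying a precision $\varepsilon$ with them therefore takes size exponential in $1/\varepsilon$.

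Much more is known about the \emph{binary EH channel} (BEHC), which has a unit battery, Bernoulli($\eta$) arrivals and no noise. Tutuncuoglu, Ozel, Yener and Ulukus \cite{TOYU} reduced it to a timing channel. Shemuel, Sabag and Permuter \cite{SSP25} then found convex programs of size $O(N^2)$ whose values satisfy $a_N\le C\le b_N$, and proved that
\[
b_N-a_N\le \max_{0\le x\le 1}\frac{H_2(x)}{Nx+1}=\Theta\Big(\frac{\log N}{N}\Big).
\]
Their construction relies on the fact that an output $1$ reveals the battery level. This fails for a binary symmetric channel, and it fails for a battery of size two. For noisy channels they computed achievable rates, and they identified the lack of a cardinality bound on the auxiliary variable as the obstacle to upper bounds in more general models.

In this paper we remove the restrictions to a unit battery and to a noiseless channel. We give a family of convex programs that brackets the feedback capacity of every finite-battery model with i.i.d.\ arrivals. The size needed for precision $\varepsilon$ is always subexponential in $1/\varepsilon$. It is polynomial for every noisy BEHC with feedback, for the noiseless binary channel with any battery when $\eta\ge1/2$, and for a further class of models with larger alphabets. We also determine the exact exponent of $b_N-a_N$, which shows that size $O(\log^2(1/\varepsilon))$ suffices for the BEHC.

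The main new ingredient is a property of optimal encoders. An observer who knows the message holds a belief about the battery. The decoder holds a distribution over such beliefs, which is in general an infinite-dimensional object. We show that optimality forces this distribution to return \emph{exactly} to a fixed finite-dimensional simplex, at times with exponential tails, even in models where no output word reveals the battery level. Between returns it suffices to remember the outputs.

Several tools are borrowed. Dynamic programming for feedback capacity follows \cite{TM,SSP24}. $Q$-graph bounds and their convex formulations originate in \cite{SPP,SHP}. Our potential functions are finite-horizon relatives of those in the duality bound \cite{HSAP}, and interpolation on a grid of beliefs goes back to \cite{Lov}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} states the results. The convex program is given in Section~\ref{sec:cvx} and the proofs in Section~\ref{sec:proofs}. Section~\ref{sec:concl} lists what remains open.

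\section{Preliminaries and the Channel Model}\label{sec:model}

\subsection{Notation and Definitions}
Logarithms have base $2$. We write $H_2$ for the binary entropy, $D(\cdot\|\cdot)$ for relative entropy, $[n:m]=\{n,\dots,m\}$, and $0^t$ for a string of $t$ zeros. The length of a string, the cardinality of a set and the mass of a measure are all denoted by $|\cdot|$. Constants, including those in $O(\cdot)$, depend only on the channel model.

\subsection{The Energy-Harvesting Communication Model}
An \emph{EH channel} consists of a battery size $B\ge1$, a discrete memoryless channel (DMC) $W(y|x)$ with finite alphabets $\cX,\cY$, a cost $c:\cX\to[0:B]$ with $c(0)=0$, and i.i.d.\ arrivals $E_i\in\{0,1,\dots\}$ with $P(E_i>0)>0$. The inputs and the battery obey
\[
c(X_i)\le S_{i-1},\qquad S_i=\min\{S_{i-1}-c(X_i)+E_i,\,B\}.
\]
The encoder chooses $X_i$ from the message, the states $S_0^{i-1}$ and the outputs $Y^{i-1}$. The capacity is denoted by $C$. For a noiseless channel it is also the capacity without feedback.

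The model is \emph{binary} if $\cX=\{0,1\}$, $c(x)=x$ and $E_i\sim\mathrm{Bern}(\eta)$ with $0<\eta<1$. In that case we put $p=1-\eta$. The BEHC is the noiseless binary model with $B=1$.

\subsection{Beliefs and Strategies}
A \emph{belief} $\pi$ is a distribution on $[0:B]$. The point mass at $s$ is $\delta_s$, and $\preceq$ is the stochastic order. The belief $j$ slots after the battery was emptied, if nothing has been spent since, is
\[
\beta_j=\text{the law of }\min\{E_1+\dots+E_j,B\},
\]
and we put $\cF_L=\{\beta_1,\dots,\beta_L\}$.

An \emph{action} is a map $a:[0:B]\to\cX$ with $c(a(s))\le s$. It produces $y$ with probability $P(y|\pi,a)=\sum_s\pi(s)W(y|a(s))$. The conditional law of the next state is then denoted by $\Phi(\pi,a,y)$, and it satisfies $\Phi(\pi,a,y)\succeq\beta_1$. A \emph{strategy} $\sigma$ of length $n$ assigns an action to each output string shorter than $n$. Started from $S_0\sim\pi$, it gives $Y^n$ a law $P_{\pi,\sigma}$.

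\subsection{The Known Bounds for the BEHC}
In both $Q$-graphs of \cite{SSP25}, each return to the initial node finds the belief $\beta_1$, so a policy generates i.i.d.\ cycles. Within a cycle, let $U$ be the set of slots in which the encoder would attempt to send a $1$, and let $T$ be the first slot in which it succeeds. In the lower bound, $U$ contains $N+1$ and the cycle ends by that slot, with $T=\infty$ if this last attempt fails. In the upper bound, the battery is declared full from slot $N+1$ on. In these two settings, the optimal values are respectively
\begin{equation}\label{eq:ab}
a_N=\max\frac{I(U;T)}{\EE\min\{T,N+1\}},\qquad b_N=\max\frac{I(U;T)}{\EE T}.
\end{equation}
Indeed, the chain rule writes $I(U;T)$ as a sum over slots. Each term is the probability of reaching the slot, times the information that the pair (time since the last attempt, current action) carries about the output. Division by the mean cycle length gives the objective $I(U^+,U;X|Q)$ of \cite{SSP25}. Only the laws of these pairs enter, so Markov policies suffice. Letting the slots after $N$ share one node does not change $b_N$, because the geometric law has the largest entropy for a given mean.

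\section{Main Results}\label{sec:main}
Our convex program has three parameters: a finite set $\cF$ of beliefs containing $\beta_1$, a resolution $R\ge1$ and a depth $N\ge1$. Its \emph{size}, meaning the number of variables and constraints, is at most $(R+1)^{2|\cF|}2^{O(N)}$. Its optimal value is denoted by $\Lambda(\cF,R,N)$.

For $\pi\succeq\beta_1$, let $\lfloor\pi\rfloor$ be a member of $\{\pi'\in\cF:\pi'\preceq\pi\}$ closest to $\pi$ in total variation, and let $d(\cF)$ be the supremum of this distance. With $\tau=\min\{j:E_1+\dots+E_j\ge B\}$, put
\[
K=\log e+H(\tau)+\EE[\tau]\log|\cY|,\qquad \omega(x)=x\Big(K+\log\frac1x\Big).
\]
The function $\omega$ increases on $[0,1]$ from $0$ to $K$, and $\omega\ge H_2$.

\begin{theorem}[Convex Bounds for Any Battery]\label{thm:general}
For every EH channel,
\begin{equation}\label{eq:general}
\Lambda(\cF,R,N)\le C\le\Lambda(\cF,R,N)+\frac{\omega(d(\cF))+2|\cF|/R}{N}.
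\end{equation}
For suitable parameters, the gap is at most $\varepsilon$ and the size is $2^{O(\varepsilon^{-B/(B+1)}\log^2(1/\varepsilon))}$.
\end{theorem}

The next theorem is our principal result. Call $w\in\cY^k$ a \emph{reset word} if some strategy produces it with positive probability from a full battery, and if $Y^k=w$ implies $c(X_k)=S_{k-1}$ almost surely, whatever the initial state and the encoder.

\begin{theorem}[Exponential Convergence]\label{thm:exp}
Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] The model is binary, $B=1$, and $W$ is any DMC.
\item[(ii)] The model is binary and noiseless, $B$ is arbitrary, and $C<\log(1/p)$. This inequality holds for every $B$ when $\eta\ge1/2$.
\item[(iii)] The model has a reset word.
\end{enumerate}
Then there are constants $L$, $K_0$ and $\kappa>0$ such that, for all $N\ge1$,
\[
\Lambda(\cF_L,2^N,N)\le C\le\Lambda(\cF_L,2^N,N)+K_0\,2^{-\kappa N}.
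\]
This program has size $2^{O(N)}$. Precision $\varepsilon$ is therefore reached with size polynomial in $1/\varepsilon$.
\end{theorem}

Case (i) covers every noisy BEHC with feedback in the sense of \cite{SSP25}. Case (iii) includes the noiseless and erasure channels with inputs $[0:x_{\max}]$ and cost $c(x)=x$, provided that $x_{\max}=B$, or that $x_{\max}<B$ exceeds the largest possible arrival $e_{\max}$. To obtain a reset word, start from the upper bound $s=B$ on the battery. While $s>x_{\max}$, append $x_{\max}$ and replace $s$ by $s-x_{\max}+e_{\max}$. Finally, append $s$.

For the BEHC, the programs of \cite{SSP25} converge much faster than was known.

\begin{theorem}[Exact Exponent for the BEHC]\label{thm:behc}
For the BEHC, let $\gamma=\max\{p,2^{-C}\}$. There is $c_0>0$ such that, for all $N\ge1$,
\[
c_0\gamma^N\le C-a_N\le\gamma^N2^{O(\sqrt N)},\qquad 0\le b_N-C=O(Np^N).
\]
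Hence $(b_N-a_N)^{1/N}\to\gamma$, and precision $\varepsilon$ is reached with size $O(\log^2(1/\varepsilon))$.
\end{theorem}

\section{Convex Optimization Formulation}\label{sec:cvx}
The program lives on a $Q$-graph with randomized edges. Let $\cZ$ be the set of distributions on $\cF$ whose entries are multiples of $1/R$. The nodes are the pairs $v=(z,w)$ with $z\in\cZ$ and $w$ an output string of length at most $N$. Thus each $z$ is the root of a tree that records the outputs. Write $vy=(z,wy)$.

For $|w|<N$ there is a variable $m_v(\pi,a)\ge0$ for each action $a$ and each belief $\pi$ reachable from $\cF$ with outputs $w$. These variables form the joint law of a node $Q$, a belief $\Pi$ and an action $A$. For $|w|\ge1$ there is a variable $f_{v,z'}\ge0$ for each $z'\in\cZ$, which is the flow from $v$ to the root $z'$. Define two measures on beliefs,
\[
\bar m_v(\pi)=\sum_a m_v(\pi,a),\qquad
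r_{vy}(\pi')=\sum_{\pi,a:\ \Phi(\pi,a,y)=\pi'}m_v(\pi,a)P(y|\pi,a),
\]
and let $\lfloor r\rfloor$ be the image of a measure $r$ under $\pi\mapsto\lfloor\pi\rfloor$. Let $J(m)$ be $|m|$ times $I(\Pi,A;Y)$ for $(\Pi,A)\sim m/|m|$, with $J(0)=0$. The program is
\begin{align}
\text{maximize}\quad&I(\Pi,A;Y|Q)=\sum_vJ(m_v)\nonumber\\
\text{subject to}\quad&\bar m_{(z,\emptyset)}=\Big(\sum_vf_{v,z}\Big)z,&&z\in\cZ,\label{eq:c1}\\
&r_v=\bar m_v+\sum_{z'}f_{v,z'}\,z',&&1\le|w|<N,\label{eq:c2}\\
&\lfloor r_v\rfloor=\sum_{z'}f_{v,z'}\,z',&&|w|=N,\label{eq:c3}\\
&\sum_v|m_v|=1.\nonumber
\end{align}
Every flow into a root carries the same posterior. This linear requirement takes the place of the BCJR condition of \cite{SSP24,SSP25}.

\begin{lemma}\label{lem:cvx}
The program is convex.
\end{lemma}
\begin{proof}
The constraints are linear. Moreover,
\begin{equation}\label{eq:J}
J(m)=\min_{q}\sum_{\pi,a}m(\pi,a)\,D\big(P(\cdot|\pi,a)\,\|\,q\big),
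\end{equation}
where $q$ ranges over the distributions on $\cY$. Hence $J$ is concave and homogeneous.
\end{proof}

\begin{remark}
Restricting $q$ in \eqref{eq:J} to a grid of mesh $\varepsilon$ with positive entries changes the objective by $O(\varepsilon)$ and gives a linear program. For a fixed model with rational parameters, Theorem~\ref{thm:exp} thus yields an algorithm with running time polynomial in $1/\varepsilon$. We have not optimized the degree, and the proof gives a very large one.
\end{remark}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{The Finite-Horizon Problem}
A \emph{prior} $z$ is a finitely supported distribution on beliefs, and $[\pi]$ is the prior concentrated on $\pi$. Define
\[
G_n(z)=\max I(U;Y^n),
\]
where the maximum is over all laws of a \emph{pair} $U=(\Pi,\sigma)$ with $\Pi\sim z$, and $Y^n\sim P_{\Pi,\sigma}$. Let $q$ be the output law. A \emph{history} is an output string $u$ with $q(u)>0$. After $u$, a pair is updated to its current belief and its remaining strategy. The posterior law of the current belief is denoted by $z_u$.

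A \emph{rule} is any way of choosing feasible inputs from private randomness and from the past states, arrivals and outputs. For example, a rule may keep a virtual battery, lower than the real one, and act on it. The next three lemmas are proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:sim}
The output law of a rule started from $\pi$ is a mixture of the laws $P_{\pi,\sigma}$. Hence, if a random variable $V$ determines a rule and an initial belief $\Pi\sim z$, then $I(V;Y^n)\le G_n(z)$.
\end{lemma}

\begin{lemma}\label{lem:G}
The function $G_n$ has the following properties.
\begin{enumerate}
\item[(a)] It does not decrease when beliefs are replaced by larger ones. If $z=\sum_k\lambda_kz_k$ is a mixture, then
$0\le G_n(z)-\sum_k\lambda_kG_n(z_k)\le\sum_k\lambda_kD(z_k\|z)$.
\item[(b)] For $\ell\le n$,
\[
G_n(z)=\max\Big\{I(U;Y^\ell)+\sum_{w\in\cY^\ell}q(w)G_{n-\ell}(z_w)\Big\}.
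\]
An optimal $U$ attains this maximum, and its update after a history $w$ is optimal for $G_{n-\ell}(z_w)$.
\item[(c)] If $z$ and $z'$ can be coupled so that the beliefs are within total variation $x$, then $|G_n(z)-G_n(z')|\le\omega(x)$. Also $G_n([\delta_0])\le nC\le G_n([\delta_B])$, and hence $|G_n(z)-nC|\le K$ for all $z$.
\end{enumerate}
\end{lemma}

Fix an optimal $U$ for $G_n(z)$. By (b) and (c), the next $\ell$ outputs after any history $u$ satisfy
\begin{equation}\label{eq:info}
I\big(U;Y_{|u|+1}^{|u|+\ell}\,\big|\,Y^{|u|}=u\big)\ge\ell C-2K.
\end{equation}
Let $q_u$ be the conditional law of the outputs after $u$. A pair is \emph{used at $u$} if it has positive posterior probability of being the updated pair. For every belief $\pi$, used or not, define the potential
\[
h_u(\pi)=\max_\sigma D(P_{\pi,\sigma}\|q_u)-(n-|u|)C.
\]

\begin{lemma}\label{lem:h}
For every history $u$ and every $\ell\le n-|u|$, the following hold.
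\begin{enumerate}
\item[(a)] The potential $h_u$ is nondecreasing, $h_u\ge-K$, and $h_u(\pi)\le K$ for some $\pi$ used at $u$. For mixtures, $h_u(\sum_k\lambda_k\pi_k)\ge\sum_k\lambda_kh_u(\pi_k)-H(\lambda)$.
\item[(b)] Suppose that a rule started from $\pi$ produces $w\in\cY^\ell$ with probability $P(w)$, and that the battery then has conditional law $\pi_w$. Then
\begin{equation}\label{eq:bell}
h_u(\pi)\ge\sum_wP(w)\Big[\log\frac{P(w)}{q_u(w)}-\ell C+h_{uw}(\pi_w)\Big].
\end{equation}
Equality holds if the rule is a strategy $\sigma$ and $(\pi,\sigma)$ is used at $u$. Such a $\sigma$ attains the maximum defining $h_u(\pi)$.
\item[(c)] If, from every belief used at $u$, some rule gives $\cE\subseteq\cY^\ell$ probability at least $\theta>0$, then $q_u(\cE)\ge2^{-(\ell C+2K+1)/\theta}$.
\end{enumerate}
\end{lemma}

We call the right side of \eqref{eq:bell} the \emph{value} of the rule. Splitting $\pi$ into $\delta_B$ and the rest in part (a) gives
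\begin{equation}\label{eq:top}
\pi(B)h_u(\delta_B)\le h_u(\pi)+K+1.
\end{equation}
At histories where $h_u(\delta_B)=O(1)$, the same splitting gives
\begin{equation}\label{eq:full}
\pi(B)\ge1-x\quad\Longrightarrow\quad h_u(\delta_B)-h_u(\pi)=O(\omega(x)).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:general} -- Bounds for Any Battery}\label{sec:pfgeneral}

\subsubsection{The lower bound}
Extend $G_n$ homogeneously to finitely supported measures. It is then superadditive by Lemma~\ref{lem:G}(a). For a feasible point, put $\Psi_n=\sum_vG_n(\bar m_v)$, with $\bar m_v=0$ at depth $N$. Lemma~\ref{lem:G}(b) with $\ell=1$ gives
\[
G_{n+1}(\bar m_v)\ge J(m_v)+\sum_yG_n(r_{vy}).
\]
At every node other than a root, \eqref{eq:c2}, \eqref{eq:c3} and Lemma~\ref{lem:G}(a) give
\[
G_n(r_v)\ge G_n(\bar m_v)+\sum_{z'}f_{v,z'}G_n(z').
\]
Summing over the nodes and using \eqref{eq:c1}, we get $\Psi_{n+1}\ge\sum_vJ(m_v)+\Psi_n$. Since $\Psi_n\le nC+K$, the objective is at most $C$.

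\subsubsection{The upper bound}
Any prior $z$ on $\cF$ is the mean of a random $z'\in\cZ$ whose entries are those of $z$ rounded up or down to multiples of $1/R$. To construct $z'$, add a common uniform shift in $[0,1/R)$ to the cumulative sums of $z$, and round them down. Then $\mathrm{Var}\,z'(\pi)\le z(\pi)/R$. Lemma~\ref{lem:G}(a) and the bound $D\le\chi^2\log e$ give
\begin{equation}\label{eq:split}
G_n(z)-\EE G_n(z')\le2|\cF|/R.
\end{equation}

Now fix $n$ and build a process of $n$ slots out of \emph{epochs}, starting at the root $[\beta_1]$. An epoch that starts at time $t$ from a root $z$ follows an optimal $U$ for $G_{n-t}(z)$. It ends after $N$ slots. It may also be ended after fewer slots, at least one, if the posterior is then supported on $\cF$. At its end, the posterior is mapped by $\lfloor\cdot\rfloor$ and rounded at random as above, which selects the next root.

In each slot, collect the reward $J$ of the current posterior law of the belief and the action. By Lemma~\ref{lem:G}(b), this reward equals the expected decrease of $G$, taken with the remaining horizon. By \eqref{eq:split} and Lemma~\ref{lem:G}(c), the end of an epoch causes a further expected loss of at most
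\begin{equation}\label{eq:loss}
2|\cF|/R+\omega(d(\cF))\cdot\mathbf 1\{\text{the posterior is not supported on }\cF\}.
\end{equation}
The expected total reward is therefore at least $nC-K$ minus the expected sum of these losses.

Let $m_v$ be $1/n$ times the expected sum of the posterior laws of belief and action over the slots spent at $v$. Let $f_{v,z'}$ be $1/n$ times the expected number of jumps from $v$ to $z'$. These satisfy the constraints up to $O(1/n)$, because only the start and the end of the process are unmatched. By concavity and homogeneity, $\sum_vJ(m_v)$ is at least the expected reward per slot. A limit point as $n\to\infty$ is feasible, so
\begin{equation}\label{eq:gap}
C-\Lambda(\cF,R,N)\le\limsup_{n\to\infty}\frac1n\,\EE[\text{sum of \eqref{eq:loss} over completed epochs}].
\end{equation}
If no epoch is ended early, at most $n/N$ are completed. This proves \eqref{eq:general}.

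Finally, let $k=\lceil N^{1/B}\rceil$ and $R=N^2$. Let $\cF$ consist of $\beta_1$ and all beliefs whose entries are multiples of $1/k$. Rounding tail probabilities down shows that $d(\cF)\le B/k$, and $|\cF|=O(N)$. The size is $2^{O(N\log N)}$ and the gap is $O(N^{-1-1/B}\log N)$, which gives the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:exp} -- Exponential Convergence}

\begin{definition}[Flushing]
An EH channel is \emph{flushing} if there are $L$, $\ell_0$ and $\theta>0$ with the following property. Let $z$ be any prior on $\cF_L$, let $U$ be optimal for $G_n(z)$, and let $u$ be a history with $|u|+\ell_0\le n$. Then, with $q_u$-probability at least $\theta$, the posterior is supported on $\cF_L$ after one of the next $\ell_0$ outputs.
\end{definition}

For a flushing channel, take $\cF=\cF_L$ and $R=2^N$ in Section~\ref{sec:pfgeneral}, and end each epoch as soon as this is allowed. An epoch incurs the second term of \eqref{eq:loss} with probability at most $(1-\theta)^{\lfloor N/\ell_0\rfloor}$. There are at most $n$ epochs, so \eqref{eq:gap} gives
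\[
C-\Lambda(\cF_L,2^N,N)\le2L\,2^{-N}+K(1-\theta)^{\lfloor N/\ell_0\rfloor}.
\]
The theorem is trivial if $C=0$. It remains to prove flushing in the three cases when $C>0$. All constants below are independent of $n$, $z$, $U$ and $u$. Each argument looks only a bounded number of slots beyond $u$, and we take $\ell_0$ to be at least that number.

\subsubsection{Case (iii): a reset word}
From any belief, send $0$ for $B$ slots and then follow a strategy that can produce the reset word $w$ from a full battery. The last $|w|$ outputs equal $w$ with probability bounded away from zero. By Lemma~\ref{lem:h}(c), the same is true under $q_u$. On this event every belief becomes $\beta_1$, so $L=1$ works.

\medskip
In the two binary cases, every used belief dominates $\beta_1$, so it can afford a $1$ with probability at least $\eta$. Discard the outputs that neither input can produce. Lemma~\ref{lem:h}(c) then gives a constant $\theta_0>0$ such that
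\begin{equation}\label{eq:pos}
q_u(y)\ge\theta_0\qquad\text{for all histories $u$ and all }y\in\cY.
\end{equation}
It therefore suffices to find \emph{one} nonempty word of bounded length after which the posterior is supported on $\cF_L$.

\subsubsection{Case (i): a unit battery with noise}
There are two actions. \emph{Waiting} sends $0$ and turns $\beta_j$ into $\beta_{j+1}$. An \emph{attempt} sends $1$ if possible, and leads to $\beta_1$ whatever the output. Every used belief is thus some $\beta_j$, and we call $j$ its \emph{age}. By \eqref{eq:top} and Lemma~\ref{lem:h}(a),
\begin{equation}\label{eq:bdd1}
-K\le h_u\le(2K+1)/\eta.
\end{equation}
By \eqref{eq:full}, there are constants $\varepsilon_j\downarrow0$ with $h_u(\delta_1)-h_u(\beta_j)\le\varepsilon_j$ for all $u$.

Let $\Delta_u\ge0$ be $h_u(\delta_1)$ minus the value of waiting one slot from $\delta_1$. If a used belief $\beta_j$ waits at $u$, then equality in \eqref{eq:bell} and monotonicity give $h_u(\beta_j)\le h_u(\delta_1)-\Delta_u$, so $\Delta_u\le\varepsilon_j$. Hence, if $\Delta_u>\varepsilon_L$, all used beliefs of age at least $L$ attempt, and the next posterior is supported on $\cF_L$.

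Let $i(\pi)$ be the mutual information of $W$ with input law $\pi$. Since $C>0$, the rows of $W$ differ, so $i(\beta_j)>0$. Choose constants in the following order:
\begin{itemize}
\item $j_0\ge4$ with $H_2(2/j_0)<C/2$, and $\iota=\min_{j\le j_0}i(\beta_j)$;
\item $\ell\ge j_0$ with $\ell>4K/C$ and $\varepsilon_\ell<\iota/2$;
\item $L$ with $\ell\varepsilon_L<\iota/2$.
\end{itemize}
We claim that $\Delta_{uw}>\varepsilon_L$ for some $w$ with $|w|<2\ell$, which proves flushing.

Suppose not, and let $u'=uw$ with $|w|<\ell$. Waiting $\ell$ slots from $\delta_1$ at $u'$ has value at least $h_{u'}(\delta_1)-\ell\varepsilon_L$. Waiting $\ell$ slots from $\delta_0$ gives the same output law and ends in $\beta_\ell$ instead of $\delta_1$. Therefore
\begin{equation}\label{eq:cheap}
h_{u'}(\delta_1)-h_{u'}(\delta_0)\le\ell\varepsilon_L+\varepsilon_\ell<\iota.
\end{equation}
An attempt always leads to $\beta_1$. Its value from $\pi$ is thus the $\pi$-average of its values from $\delta_0$ and $\delta_1$, minus $i(\pi)$. If a used belief $\pi$ attempts at $u'$, it follows that
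\[
h_{u'}(\delta_0)\le h_{u'}(\pi)\le h_{u'}(\delta_1)-i(\pi).
\]
By \eqref{eq:cheap}, its age exceeds $j_0$. So at most $\ell/j_0+1\le2\ell/j_0$ ones are sent in the $\ell$ slots after $u$. The information in these slots is at most the sum of the entropies of the inputs given $u$, which is at most $\ell H_2(2/j_0)<\ell C/2$. This contradicts \eqref{eq:info}.

\subsubsection{Case (ii): the noiseless binary channel with any battery}
We first check the claim about $\eta\ge1/2$. Every pair gives $1^{B+1}$ probability at most $1-p^B$. Hence
\[
I(U;Y^{B+1})\le H(Y^{B+1})+q(1^{B+1})\log(1-p^B)\le\log(2^{B+1}-p^B),
\]
by Gibbs' inequality. Lemma~\ref{lem:G}(c) gives $C<1$, and $1\le\log(1/p)$ when $\eta\ge1/2$.

Now assume $C<\log(1/p)$. By case (i) we may assume $B\ge2$. Let
\[
\xi_t=P(E_1+\dots+E_t<B),\qquad\text{so that}\qquad p^t\le\xi_t=O(t^Bp^t).
\]
Lemma~\ref{lem:h}(c) and \eqref{eq:pos} give
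\begin{equation}\label{eq:zeros}
2^{-tC-2K-1}\le q_u(0^t)\le(1-\theta_0)^t.
\end{equation}
Take a belief with $h_u(\pi)\le K$ and send $0^B$. The battery is then full with probability at least $\eta^B$, so \eqref{eq:bell} and \eqref{eq:top} give
\begin{equation}\label{eq:bdd2}
h_{u0^B}(\delta_B)\le K':=\eta^{-B}(2K+BC+1)\qquad\text{for all }u.
\end{equation}

We show that a long run of zeros, started at a suitable history, makes every surviving pair observe an empty battery. The proof has four steps. It uses the following lemma, proved in Appendix~\ref{app:strict}, in which $C_B$ is the capacity with battery size $B$.

\begin{lemma}\label{lem:strict}
For the noiseless binary model with $B\ge2$, if $C_{B-1}<\log(1/p)$, then $C_B>C_{B-1}$.
\end{lemma}

The lemma applies here because $C_{B-1}\le C_B=C$.

\smallskip
\emph{Step 1: Within a bounded distance of any history, there is a history at which the posterior probability of an empty battery is at least a constant $\theta_1>0$.}

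Let $\theta_1=p/\ell^2$, and suppose that this probability is below $\theta_1$ at all $uw$ with $|w|\le\ell$. Condition on $u$, and let $Y^\ell$ denote the next outputs. A $1$ sent from state $1$ is followed by an empty battery with probability $p$. So the probability that such a transmission occurs in these $\ell$ slots is at most $\ell\theta_1/p=1/\ell$.

An initially full battery of size $B-1$ can imitate the process until such a transmission, since its level stays at least $S_i-1$. Let it send zeros from then on, and call its output $\tilde Y^\ell$. Then $H(Y^\ell|\tilde Y^\ell)\le2$ by Fano's inequality. By \eqref{eq:info}, and Lemmas~\ref{lem:sim} and~\ref{lem:G}(c) for the smaller battery,
\[
\ell C_B-2K\le I(U;\tilde Y^\ell)+2\le\ell C_{B-1}+O(1).
\]
For large $\ell$, this contradicts Lemma~\ref{lem:strict}.

From now on, $u$ is a history given by Step 1. We refer to $u0^r$ as \emph{time $r$}, and write
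\[
\rho_r=q_u(0^r),\qquad h_r=h_{u0^r},\qquad e_r=h_r(\delta_B)-h_r(\delta_0).
\]
The quantity $e_r$ measures what stored energy is worth at time $r$.

\smallskip
\emph{Step 2: $e_r\to0$ uniformly as $r\to\infty$.}

Let $B\le r<t$. Suppose that $(\pi,\sigma)$ is used at time $r$, that $\pi(B)\ge1-x$, and that $\sigma$ sends $0^{t-r}$ from a full battery. We claim that
\begin{equation}\label{eq:wait}
e_r=O\big(\omega(x)+\omega(\xi_{t-r})\big).
\end{equation}
By \eqref{eq:bdd2} we may assume $x\le1/2$. Put $g=\log(\rho_r/\rho_t)-(t-r)C$. Since $\sigma$ attains $h_r(\pi)$, convexity of relative entropy gives
\[
h_r(\pi)\le\pi(B)\big[g+h_t(\delta_B)\big]+(1-\pi(B))h_r(\delta_B).
\]
With \eqref{eq:full}, this yields $h_r(\delta_B)\le g+h_t(\delta_B)+O(\omega(x))$. Sending zeros from an empty battery gives
\[
h_r(\delta_0)\ge g+h_t(\beta_{t-r})\ge g+h_t(\delta_B)-O(\omega(\xi_{t-r})).
\]
This proves \eqref{eq:wait}.

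Now take $t=r+\lceil\sqrt r\rceil$ and $x=\xi_r/\rho_t$. By \eqref{eq:zeros} and $C<\log(1/p)$, we have $x\to0$ uniformly. Some pair used at $u$ gives $0^t$ probability at least $\rho_t$. The probability that it sends $0^r$ and the battery is then not full is at most $\xi_r$. So its belief at time $r$ has $\pi(B)\ge1-x$. Once $x<1$, it must also send $0^{t-r}$ from a full battery, since otherwise it would give $0^t$ probability at most $\xi_r<\rho_t$. Thus \eqref{eq:wait} applies, and $e_r\to0$.

\smallskip
Call an action a \emph{test} if both outputs have positive probability under the current belief.

\smallskip
\emph{Step 3: There is a constant $r_0$ such that every test used at a time $r\ge r_0$ outputs $0$ only when the battery is empty.}

Let $(\pi,\sigma)$ be used at time $r\ge B$, and suppose that its first action $a$ is a test. Put $u'=u0^r$, and let $\mu\le1/2$ be the probability of the rarer output. A full battery that sends $y$ reaches a belief dominating $\Phi(\pi,a,y)$, so
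\begin{equation}\label{eq:dom}
\log\frac1{q_{u'}(y)}-C+h_{u'y}(\Phi(\pi,a,y))\le h_r(\delta_B),\qquad y=0,1.
\end{equation}
Equality in \eqref{eq:bell} now gives $h_r(\pi)\le h_r(\delta_B)-H_2(\mu)$. Hence
\begin{equation}\label{eq:rare}
\mu\le H_2(\mu)\le e_r.
\end{equation}

Call a state \emph{movable} if it sends the rarer symbol but could afford the common one. Let $b\le\mu$ be the probability of the movable states. We show that
\begin{equation}\label{eq:movable}
b\log(1/\mu)=O(\mu).
\end{equation}
For $w\in\{0,1\}^B$ and a measure $\alpha$ on $[0:B]$, define
\[
\Gamma_w(\alpha)=|\alpha|\Big[\log\frac{|\alpha|}{q_{u'}(w)}-BC+h_{u'w}\Big(\frac{\alpha}{|\alpha|}\Big)\Big],\qquad\Gamma_w(0)=0.
\]
Up to a linear term, $\Gamma_w(\alpha)$ is a maximum over strategies of unnormalized relative entropies whose first argument is linear in $\alpha$. So $\Gamma_w$ is convex, and it is finite by \eqref{eq:pos}. By Lemma~\ref{lem:h}(a) it is superadditive. With $K_1=K+BC$, this gives
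\begin{equation}\label{eq:add1}
\Gamma_w(\alpha+\nu)\ge\Gamma_w(\alpha)+|\nu|(\log|\nu|-K_1)
\end{equation}
for every measure $\nu$. If $\alpha(s)>0$ and $\nu$ is supported on $[s:B]$, we also have
\begin{equation}\label{eq:add2}
\Gamma_w(\alpha+\nu)\ge\Gamma_w(\alpha+|\nu|\delta_s)\ge\Gamma_w(\alpha)+|\nu|(\log\alpha(s)-K_1).
\end{equation}
The first inequality is monotonicity. For the second, convexity bounds the slope in direction $\delta_s$ from below by $[\Gamma_w(\alpha)-\Gamma_w(\alpha-\alpha(s)\delta_s)]/\alpha(s)$, and \eqref{eq:add1} bounds this ratio.

For $w$ beginning with the common symbol, let $\alpha_w(s)$ be the probability under $(\pi,\sigma)$ of sending $w$ and ending in state $s$. Put $\alpha_w=0$ for the other $w$. Equality in \eqref{eq:bell}, together with \eqref{eq:dom} and \eqref{eq:bdd2} on the rare branch, gives
\begin{equation}\label{eq:old}
h_r(\pi)\le\sum_w\Gamma_w(\alpha_w)+\mu\log\mu+K'\mu.
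\end{equation}

Some state $s_0$ that sends the common symbol has $\pi(s_0)\ge1/(2B+2)$. Let $w^*$ be the word that $\sigma$ sends from $s_0$ when no energy arrives for $B$ slots, and let $k$ be its number of ones. Then $\alpha_{w^*}(s_0-k)\ge p^B/(2B+2)$.

Consider the rule that follows $\sigma$, except that a movable initial state tries to send $w^*$, substituting $0$ for any $1$ that it cannot afford. If energy arrives in all $B$ slots, it succeeds and ends in a state at least $B-k\ge s_0-k$. Apply \eqref{eq:add2} to this mass $\eta^Bb$. The rest of the rare mass, $\mu'=\mu-\eta^Bb$, is spread over at most $2^B$ words, and we apply \eqref{eq:add1} to it. Since $\mu'\log\mu'\ge\mu'\log\mu-\mu$, the value of this rule shows that
\[
h_r(\pi)\ge\sum_w\Gamma_w(\alpha_w)+(\mu-\eta^Bb)\log\mu-O(\mu).
\]
Comparison with \eqref{eq:old} proves \eqref{eq:movable}.

By Step 2, \eqref{eq:rare} and \eqref{eq:movable}, there is $r_1$ such that every test used at a time $r\ge r_1$ has
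\[
\mu<p^B/2,\qquad b<\eta^B\mu/2.
\]
Every state can afford $0$, so $b<\mu$ forces the rarer output to be $0$. Consequently $\pi(0)=\mu-b>\mu/2$.

After such a test outputs $0$, the belief $j$ slots later in the run gives the empty state probability at least $p^j/2$. A further test requires this probability to be below $p^B/2$, so it has $j>B$. Therefore a test at a time $r\ge r_0:=r_1+B$ is preceded by $B$ slots in which the pair sends $0$ with certainty. If $\pi'$ is its belief before those slots, then for every state $s$,
\[
\pi(s)\ge\pi'(0)\,\eta^Bp^B=\eta^B\pi(0)>\eta^B\mu/2>b.
\]
Hence no state is movable, which proves Step 3.

\smallskip
\emph{Step 4: For a suitable constant $L$, every pair used at $u$ that gives $0^L$ positive probability makes a test at a time in $[r_0:L-1]$.}

Fix an integer $k\ge2$ with $(1-\theta_0)^k<p$. Let $t\ge r_0+B$ be large, and put $L=2k^2t$. Suppose that some such pair makes no test, so that it sends zeros with certainty from time $r_0$ to time $L$. Its belief at time $r$ has $\pi(B)\ge1-\xi_{r-r_0}$. By \eqref{eq:wait},
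\begin{equation}\label{eq:small}
e_r=O\big(\omega(\xi_{r-r_0})\big)=O(r^{B+1}p^{r-r_0}),\qquad t\le r\le k^2t.
\end{equation}

Call a pair used at $u$ \emph{low} if $\pi(0)\ge\theta_1/2$. By Step 1, the low pairs have probability at least $\theta_1/2$. A low pair gives $0^t$ probability at least $\theta_1p^t/2$. If it makes no test at the times in $[t:kt-1]$, it gives $0^{kt}$ the same probability. By \eqref{eq:zeros}, the low pairs with no test in this window have probability at most
\[
\frac{2(1-\theta_0)^{kt}}{\theta_1p^t},
\]
which tends to zero. The same holds for the window $[kt:k^2t-1]$.

So for large $t$, some low pair makes two consecutive tests at times $t\le r'<r<k^2t$. By Step 3, its belief at time $r$ is $\beta_{r-r'}$, and the rarer output of the second test has probability $p^{r-r'}\ge p^{r-t}$. Now \eqref{eq:rare} and \eqref{eq:small} give $p^{-(t-r_0)}=O(t^{B+1})$. This is false for large $t$, which proves Step 4.

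\smallskip
By Steps 3 and 4, every pair that survives $0^L$ has belief $\beta_1$ after its last test, and sends zeros with certainty afterwards. Thus $z_{u0^L}$ is supported on $\cF_L$. This completes case (ii) and the proof of the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:behc} -- Exact Exponent for the BEHC}
Consider a cycle whose end is determined by its outputs, and which starts and ends with a real or virtual battery of law $\beta_1$. Then
\begin{equation}\label{eq:cycle}
\text{information per cycle}\le C\cdot\EE[\text{cycle length}].
\end{equation}
To see this, repeat the cycle independently, and apply the renewal-reward theorem and Lemmas~\ref{lem:sim} and~\ref{lem:G}(c).

\subsubsection{The upper bound on $b_N-C$}
Let $U$ attain $b_N$ in \eqref{eq:ab}, and let $Z$ be the first slot in which the true battery is charged, so that $P(Z>t)=p^t$. Use $U$ on the true channel. If the attempt at $T>N$ fails, attempt in every later slot. The cycle then ends at $T'=\max\{T,Z\}$. The difference $T'-T\le(Z-N-1)^+$ has mean at most $p^{N+1}/\eta$, so its entropy is $O(Np^N)$. By \eqref{eq:cycle},
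\[
b_N\EE T=I(U;T)\le I(U;T')+H(T'-T)\le C\,\EE T+O(Np^N).
\]
Since $\EE T\ge1$, the bound follows. The inequality $b_N\ge C$ is proved in \cite{SSP25}.

\subsubsection{The upper bound on $C-a_N$}
Let $U$ be optimal for $g_n:=G_n([\beta_1])$, with $n>N$, and put $\rho_t=q(0^t)$. For $t\le N$, let $s\in[0:t]$ be the least index such that some used strategy makes no attempt in the slots $s+1,\dots,t$ of the initial run of zeros. Equality in \eqref{eq:bell} and the bound \eqref{eq:bdd1} give
\[
\rho_t\le K_2\,2^{-(t-s)C}\rho_s
\]
for a constant $K_2\ge1$. If $s\ge1$, every used strategy attempts in one of the slots $s,\dots,t$. Hence $\rho_t\le p^s$, which also holds for $s=0$.

Put $M_t=\rho_t\gamma^{-t}$. We have shown that $M_t\le K_2M_s$ and $M_t\le\gamma^{-(t-s)}$. Starting from $t=N$, use the first inequality as long as $t-s\ge\sqrt N$, and then use the second. This gives
\[
\rho_N\le\bar\rho:=\gamma^N(K_2/\gamma)^{\sqrt N}.
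\]

Let $T_N=\min\{T,N+1\}$. Forcing an attempt in slot $N+1$ changes the information in the first $T_N$ outputs by at most $\rho_N$, so that information is at most $a_N\EE T_N+\bar\rho$. The posterior after these outputs is $[\beta_1]$ unless $T>N$. By Lemma~\ref{lem:G}(b) and (c),
\[
g_n\le\big(a_N+(K+1)\bar\rho\big)\EE T_N+\EE\,g_{n-T_N}.
\]
By induction, $g_n-n(a_N+(K+1)\bar\rho)$ is bounded above in $n$. Hence $C-a_N\le(K+1)\bar\rho$.

\subsubsection{The lower bound on $C-a_N$}
Let $U$ attain $a_N$. It maximizes $I(U;T)-a_N\EE T_N$, and the maximum is zero. Apply the Kuhn--Tucker condition to the attempt set $\{N+1\}$, whose output law is supported on $\{T>N\}$. It gives $\log(1/P(T>N))\le(N+1)a_N\le NC+1$. Also $P(T>N)\ge p^N$. Therefore $P(T>N)\ge\gamma^N/2$.

Given $T>N$, let $V\in[\eta,1]$ be the success probability in slot $N+1$, which is a function of $U$. Let the encoder skip this attempt with probability $\varphi(V)$, and discard any stored energy when it does so. The decision becomes part of $U$. The cycle length is unchanged, and the information in the last slot becomes
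\[
I_\varphi=H_2\big(\EE[(1-\varphi(V))V]\big)-\EE[(1-\varphi(V))H_2(V)].
\]

For each law of $V$, some continuous $\varphi$ has $I_\varphi>I_0$. If $\bar v=\EE V$ equals $1$, take $\varphi=1/2$. Otherwise, the derivative at $0$ in the direction $\varphi$ is
\[
\EE\Big[\varphi(V)\Big(H_2(V)-V\log\frac{1-\bar v}{\bar v}\Big)\Big].
\]
The bracket is positive for $\eta\le V\le\bar v$, so a small multiple of its positive part works. For fixed continuous $\varphi$, the gain $I_\varphi-I_0$ is weakly continuous in the law of $V$. By compactness, a gain of at least a constant $c_1>0$ is available for every law on $[\eta,1]$.

By \eqref{eq:cycle}, we get $C-a_N\ge c_1P(T>N)/\EE T_N$. Finally, $a_N\EE T_N\le H(T)\le1+\log(e\,\EE T_N)$ and $a_N\to C>0$, so $\EE T_N$ is bounded in $N$. This proves $C-a_N\ge c_0\gamma^N$. \qed

\section{Conclusion}\label{sec:concl}
Convex $Q$-graph bounds determine the feedback capacity of every finite-battery EH channel with i.i.d.\ arrivals. They do so with polynomial size whenever optimal encoders flush the decoder's posterior, and we proved flushing for all noisy BEHCs, for the noiseless binary channel with any battery and $\eta\ge1/2$, and for models with a reset word.

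We have not shown that polynomial size suffices for every model. For the noiseless binary channel with $B\ge2$ and $C\ge\log(1/p)$, and for noisy channels with $B\ge2$ and no reset word, we have only the subexponential bound of Theorem~\ref{thm:general}. Noisy channels without feedback are outside the scope of the method.

\appendices
\section{Proofs of Lemmas~\ref{lem:sim}--\ref{lem:h}}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
This is the argument of Derman and Strauch \cite{DS}; see also \cite{SSP24}. Replace the rule by one that draws $X_i$ from its conditional law given $(S_{i-1},Y^{i-1})$. By induction, the law of each $(S_i,Y^i)$ is unchanged. Making all these draws in advance gives a random strategy $\sigma$, independent of $S_0$ given $\pi$. For the last assertion, do this for each value of $V$. Then $V-(\Pi,\sigma)-Y^n$ is a Markov chain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
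(a) Monotonicity follows from Lemma~\ref{lem:sim}, using a virtual battery. The lower bound is the concavity of mutual information in the input law. For the upper bound, let $U$ be optimal for $z$, and draw the mixture index $\Theta$ from its conditional law given $\Pi$. Then
\[
I(U;Y^n)=I(\Theta;Y^n)+I(U;Y^n|\Theta)\le I(\Theta;\Pi)+\sum_k\lambda_kG_n(z_k),
\]
and $I(\Theta;\Pi)=\sum_k\lambda_kD(z_k\|z)$.

(b) Given $Y^\ell=w$, the remaining outputs depend on $U$ only through its update $U_w$. Hence
\[
I(U;Y^n)=I(U;Y^\ell)+\sum_wq(w)\,I(U_w;Y_{\ell+1}^n|Y^\ell=w).
\]
The first term, $q(w)$ and $z_w$ depend only on $\Pi$ and the first $\ell$ levels of $\sigma$. Keeping these fixed, we may draw the strategy after each $w$ from any conditional law given the updated belief. Both assertions follow.

(c) Let $U$ be optimal for $z$, and couple $\Pi$ with $\Pi'\sim z'$. Give the real battery the law $\Pi'$, and draw a virtual battery of law $\Pi$ that differs from it with probability at most $x$. Run $\sigma$ on the virtual battery, with the real arrivals.

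If the two batteries agree at the start, transmit the virtual inputs. Otherwise send $0$ for the first $\tau$ slots and simulate the virtual outputs privately. The real battery is then full, so all later virtual inputs can be transmitted. The virtual output $\tilde Y^n$ has law $P_{\Pi,\sigma}$, and it can be recovered from $Y^n$ and the simulated prefix. If $x'\le x$ is the probability of disagreement, the entropy of this prefix is at most
\[
H_2(x')+x'\big(H(\tau)+\EE[\tau]\log|\cY|\big)\le\omega(x).
\]
By Lemma~\ref{lem:sim}, $G_n(z)=I(U;\tilde Y^n)\le G_n(z')+\omega(x)$. The roles of $z$ and $z'$ are symmetric.

Restarting an empty virtual battery every $n$ slots creates a DMC whose inputs are strategies, so $G_n([\delta_0])\le nC$. Here an encoder that sees only the states draws the arrivals from their conditional law, and its private randomness can be fixed without increasing the average error probability.

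Conversely, Fano's inequality and Lemma~\ref{lem:sim} give $C\le\liminf_nG_n([\delta_B])/n$. By (a) and (b), the sequence $G_n([\delta_B])$ is subadditive, so $nC\le G_n([\delta_B])$ for every $n$. The last assertion follows by taking $x=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
By Lemma~\ref{lem:G}(b), the updated pair is optimal for $G_{n-|u|}(z_u)$. Moving mass from a used pair $(\pi,\sigma)$ to $(\pi,\sigma')$ changes the mutual information at the rate $D(P_{\pi,\sigma'}\|q_u)-D(P_{\pi,\sigma}\|q_u)$, as in \cite[Th.~4.5.1]{Gal}. Hence every used pair attains the maximum defining $h_u$. By Lemma~\ref{lem:sim} and convexity of relative entropy, this maximum is unchanged if it is taken over all rules.

(a) The $z_u$-average of $h_u$ equals $G_{n-|u|}(z_u)-(n-|u|)C\le K$. For any $\pi$, we have $\max_\sigma D(P_{\pi,\sigma}\|q_u)\ge G_{n-|u|}([\pi])$, so $h_u\ge-K$. Monotonicity follows by using a virtual battery. For a mixture, the encoder draws the index $k$ given its state and follows the best strategy for $\pi_k$, whose output law we call $P_k$. Then use
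\[
D\Big(\sum_k\lambda_kP_k\,\Big\|\,q_u\Big)\ge\sum_k\lambda_kD(P_k\|q_u)-H(\lambda).
\]

(b) Follow the rule for $\ell$ slots and then the best strategy for $\pi_w$. The chain rule gives \eqref{eq:bell}. For a used pair, the chain rule applied to $D(P_{\pi,\sigma}\|q_u)$ gives the reverse inequality.

(c) Take a used $\pi$ with $h_u(\pi)\le K$. By (a) and (b), the relative entropy between $P$ and $q_u$ on $\cY^\ell$ is at most $\ell C+2K$. By data processing, it is at least $\theta\log(1/q_u(\cE))-1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:strict}}\label{app:strict}
The idea is that a spare unit of energy lets the encoder choose one arrival of a simulated smaller battery, and this choice carries information.

Let $U$ be optimal for $G_n([\beta_1])$ with battery size $B-1$, and denote the arrivals of that system by $\tilde E_i$. Fix an integer $k\ge2B/p$, and divide time into blocks of length $t+k$. For a given block, let $\cE$ be the event that its output is $0^t1^k$. By \eqref{eq:pos} and \eqref{eq:zeros}, with the constants of the smaller battery,
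\[
P(\cE)\ge\theta_2:=2^{-tC_{B-1}-2K-1}\theta_0^k.
\]
Since $C_{B-1}<\log(1/p)$, we can fix $t$ with $\xi_t\le p\theta_2/4$. On $\cE$, energy arrives in at least $k-B$ of the last $k$ slots. One of these slots, say $j$, therefore has
\[
P(\tilde E_j=1\,|\,\cE)\ge1-B/k\ge\eta+p/2.
\]
Mark one such slot in each block.

Now simulate this system with an initially full battery of size $B$. For each block, draw an independent bit $V\sim\mathrm{Bern}(\eta)$. In the marked slot, set $\tilde E_j=V$ if the real battery exceeds the virtual one at the start of the slot. In all other cases, let the virtual arrival be the real one. The virtual arrivals remain i.i.d.\ and independent of $U$, so $(U,\tilde E^n,Y^n)$ has the same law as before. The real battery never falls below the virtual one, so the inputs are feasible.

Suppose that $\cE$ occurs and at least $B$ units arrive in the first $t$ slots of the block. The real battery then reaches $B$, and it stays above the virtual one until the marked slot. Hence $P(V\ne\tilde E_j,\cE)\le\xi_t\le pP(\cE)/4$, and $P(V=1|\cE)\ge\eta+p/4$. It follows that
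\[
I(V;Y^n)\ge c_2:=\theta_2\,D\big(\mathrm{Bern}(\eta+p/4)\,\|\,\mathrm{Bern}(\eta)\big)>0.
\]
The pair $U$ and the bits $V$ are mutually independent. Together they therefore carry at least $I(U;Y^n)+c_2\lfloor n/(t+k)\rfloor$ bits of information about $Y^n$. By Lemmas~\ref{lem:sim} and~\ref{lem:G}(c), letting $n\to\infty$ gives $C_B\ge C_{B-1}+c_2/(t+k)$. \qed

\end{document}
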